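\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue!50!black}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\cone}{cone}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb Z_{\geq0}}
\newcommand{\symd}{\mathbin{\triangle}}
\title{A Short Proof of the Degreewise Equivalence between Cut-Semigroup Saturation and Planar Edge-Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
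\begin{abstract}
Lee showed that, for each fixed $k$, saturation at height $k$ of the cut semigroups of $K_5$-minor-free graphs is equivalent to $k$-edge-colourability of planar $k$-graphs.
We give a shorter proof with fewer prerequisites.
One duality statement yields both implications, and edge deletion is handled by rounding a single coordinate.
The Wagner graph, previously treated by computer, is settled by subtracting a nearest cut.
Apart from plane duality, we quote only Wagner's structure theorem and the Barahona--Mahjoub inequalities.
\end{abstract}
\noindent\textbf{Keywords:} cut polytope; normal semigroup; edge-colouring; switching; Wagner graph.\par
\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 05C15, 05C70, 05C83, 52B20.

\section{Introduction}
Throughout, a graph is finite and simple, while a multigraph is finite and may have loops and parallel edges.
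The \emph{cuts} of a multigraph $G=(V,E)$ are the sets $\delta_G(S)$ of edges joining a set $S\subseteq V$ to its complement; the empty set is one of them.
Their incidence vectors $\chi_{\delta_G(S)}$ are the \emph{cut vectors}, and $\Cut(G)$ is the convex hull of these vectors.
The homogeneous cut semigroup is generated by $A_G=\{(\chi_D,1):D\text{ a cut of }G\}$.
For an integer $k\geq0$, set
\begin{align*}
 \Sat_k(G)&=\{x:(x,k)\in\ZZ A_G\cap\cone(A_G)\},\\
 \Dec_k(G)&=\{\chi_{D_1}+\dots+\chi_{D_k}:D_1,\dots,D_k\text{ cuts of }G\}.
\end{align*}
The second set is contained in the first.
When they coincide, $G$ is \emph{saturated at height $k$}, and normality of the semigroup means saturation at all heights.

The normality conjecture of Sturmfels and Sullivant \cite[Conjecture~3.7]{SS} says that a $K_5$ minor is the only obstruction.
Ohsugi \cite{Ohsugi} reduced it to plane triangulations.
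The version for $K_5$-minor-free graphs in which the number of cuts is not prescribed had been proved by Fu and Goddyn \cite{FG}.

\begin{definition}
A loopless multigraph $R$ is a \emph{$k$-graph} if all its degrees equal $k$ and $|\delta_R(X)|\geq k$ whenever $X\subseteq V(R)$ has odd size.
\end{definition}

Seymour's conjecture in degree $k$, denoted by $\mathsf{Sey}_k$, states that all planar $k$-graphs are $k$-edge-colourable; see \cite{CES}.
Our subject is the following theorem of Lee.

\begin{theorem}[{\cite[Theorem~1.2]{Lee}}]\label{thm:main}
For each integer $k\geq1$, any one of these assertions implies the other two.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All $K_5$-minor-free graphs are saturated at height $k$.
\item All planar graphs are saturated at height $k$.
\item $\mathsf{Sey}_k$ holds.
\end{enumerate}
\end{theorem}

For $k=3$, the equivalence of (ii) and (iii) is due to Laso\'n and Micha\l{}ek \cite[Theorem~4]{LM}.
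Earlier reformulations of $\mathsf{Sey}_k$ include Guenin's in terms of $T$-joins \cite{Guenin} and, for even $k$, that of Naserasr, Rollov\'a and Sopena in terms of signed planar graphs \cite{NRS}.

Lee's proof quotes four results: Wagner's structure theorem, the Barahona--Mahjoub inequalities, Edmonds's matching polytope theorem, and normality for the Wagner graph $V_8$, which Ohsugi checked with the program Normaliz \cite[Example~4.2]{Ohsugi}.
We keep the outline of Ohsugi's reduction but quote only the first two.
Lee's separate constructions for the two directions become two applications of Proposition~\ref{prop:dual}.
The other simplifications come from the fact that a cycle inequality has even slack at every lattice point.
An error of at most one is therefore harmless, which replaces the endpoint analysis for edge deletion (Lemma~\ref{lem:deletion}).
For the same reason, subtracting a cut in $V_8$ can fail in only one way, and an averaging argument excludes it (Lemma~\ref{lem:wagner}).

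\section{Lattices, switching and slack}\label{sec:prelim}
Cut vectors vanish on loops and are constant on parallel classes, and so are their linear combinations.
Dropping the redundant coordinates thus identifies the generators, lattice and cone of a multigraph with those of its underlying simple graph.
In particular, one is saturated at height $k$ exactly when the other is.
The lattice has a well-known description; compare \cite[equation~(1)]{Ohsugi}.

\begin{lemma}\label{lem:lattice}
The set $\Sat_k(G)$ consists of the integer points of $k\Cut(G)$ that are congruent modulo two to a cut vector.
\end{lemma}
\begin{proof}
We may take $G$ simple.
The slice of $\cone(A_G)$ at height $k$ is $k\Cut(G)$.
As $(0,1)\in A_G$, the point $(x,k)$ lies in $\ZZ A_G$ exactly when $x$ is an integer combination of cut vectors.
Such a combination is congruent to a cut vector, because cuts are closed under symmetric difference.
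The converse follows from the identity $2\chi_{\{uv\}}=\chi_{\delta(u)}+\chi_{\delta(v)}-\chi_{\delta(\{u,v\})}$ for edges $uv$.
\end{proof}

We treat cycles as edge sets and abbreviate $\sum_{e\in B}x_e$ to $x(B)$.
At height $k$, \emph{switching} $x$ on an edge set $F$ gives the vector $x^F$ with entries $k-x_e$ on $F$ and $x_e$ elsewhere.
Note that $(x^F)^{F'}=x^{F\symd F'}$.
For a cycle $C$ and a set $F\subseteq C$ of odd size, the \emph{slack}
\[
 s_{C,F}(x,k)=x^F(C)-k
\]
is a linear form in $(x,k)$.
If $D$ is a cut, then $|C\cap D|$ is even, so
\begin{equation}\label{eq:slack}
 s_{C,F}(\chi_D,1)=|(C\cap D)\symd F|-1\in\{0,2,4,\dots\}.
\end{equation}
Hence every slack is even on $\ZZ A_G$ and nonnegative on $\cone(A_G)$.

\begin{theorem}[{Barahona--Mahjoub \cite{BM}; see \cite[Proposition~2.1]{Ohsugi}}]\label{thm:BM}
Let $G$ be a $K_5$-minor-free graph and $k\geq0$.
A real vector $x$ belongs to $k\Cut(G)$ if and only if $0\leq x_e\leq k$ for all edges $e$, and $s_{C,F}(x,k)\geq0$ for all induced cycles $C$ and all $F\subseteq C$ of odd size.
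\end{theorem}

The criterion extends to multigraphs if all cycles are tested: those of length one and two force $x$ to vanish on loops and to be constant on parallel classes.

\section{Regular multigraphs and their duals}\label{sec:dual}
Let $H$ be a connected plane multigraph without loops, and identify its edge set $E$ with that of its dual $H^*$.
By plane duality, the cuts of either multigraph are the edge sets with all degrees even in the other \cite[Section~4.6]{Diestel}.
An \emph{odd factor} is a set $M\subseteq E$ with odd degree at every vertex of $H$.
Adding these degrees over $X\subseteq V(H)$ gives
\begin{equation}\label{eq:handshake}
 |M\cap\delta_H(X)|\equiv|X|\pmod2.
\end{equation}
Part (a) below is the symmetric-difference argument that Lee uses for one implication \cite[Section~5]{Lee}.

\begin{proposition}\label{prop:dual}
Let $k\geq1$, let $m\in\NN^E$ satisfy $m(\delta_H(v))=k$ at every vertex $v$, and let $R$ be the multigraph on $V(H)$ with $m_e$ copies of each edge $e$.
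Put $x=m^J$, where $J$ is an odd factor of $H$.
Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x\in\Dec_k(H^*)$ if and only if $R$ is $k$-edge-colourable;
\item $x\in\Sat_k(H^*)$ if and only if $R$ is a $k$-graph.
\end{enumerate}
\end{proposition}
\begin{proof}
The cuts of $H^*$ are the sets $M\symd J$ with $M$ an odd factor.
For coefficients $\alpha_M\geq0$ with sum $k$, comparison of coordinates shows that
\begin{equation}\label{eq:transfer}
 x=\sum_M\alpha_M\chi_{M\symd J}\quad\Longleftrightarrow\quad m=\sum_M\alpha_M\chi_M.
\end{equation}

(a) By \eqref{eq:transfer}, $x\in\Dec_k(H^*)$ says that $m$ is a sum of $k$ odd factors.
At each vertex their $k$ odd degrees add up to $k$, so they must be perfect matchings.
Finally, $m$ is a sum of $k$ perfect matchings exactly when $R$ is $k$-edge-colourable.

(b) If $x\in\Sat_k(H^*)$, then both sides of \eqref{eq:transfer} hold for some $\alpha$, and \eqref{eq:handshake} gives $m(\delta_H(X))\geq k$ whenever $|X|$ is odd.

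Now suppose that $R$ is a $k$-graph.
We have $0\leq x_e\leq k$ for all $e$, and $x(\delta_H(v))\equiv k+k|J\cap\delta_H(v)|\equiv0\pmod2$ for all $v$.
So the edges where $x$ is odd form a cut of $H^*$.
By Lemma~\ref{lem:lattice} and Theorem~\ref{thm:BM}, it remains to prove $x^F(C)\geq k$ for every cycle $C$ of $H^*$ and every $F\subseteq C$ of odd size.

Write $C=\delta_H(X)$ and $B=F\symd(J\cap C)$.
Then $x^F(C)=m^B(C)$, and $|X|+|B|$ is odd by \eqref{eq:handshake}.
For each $e\in B$ pick an end $v_e$ in $H$, and let $Y$ be the symmetric difference of $X$ and these $|B|$ singletons.
Thus $|Y|$ is odd.
The cut $\delta_H(Y)$ is the symmetric difference of $C$ and the sets $\delta_H(v_e)$, or equivalently of $C\setminus B$ and the sets $\delta_H(v_e)\setminus\{e\}$.
Therefore
\[
 k\leq m(\delta_H(Y))\leq m(C\setminus B)+\sum_{e\in B}(k-m_e)=m^B(C).\qedhere
\]
\end{proof}

\section{The Wagner graph}\label{sec:wagner}
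The graph $V_8$ has vertex set $\ZZ/8\ZZ$, with $i$ adjacent to $i\pm1$ and $i+4$.
It is cubic, has twelve edges and has no $K_5$ minor.
Its induced cycles have length at most five.
Indeed, an induced cycle of length $n$ sends $n$ edges to the other $8-n$ vertices, so $n\leq6$.
If $n=6$, the other two vertices are nonadjacent and have no common neighbour, whereas $V_8$ has diameter two.

\begin{lemma}\label{lem:wagner}
The graph $V_8$ is saturated at every height.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial.
Let $x\in\Sat_k(V_8)$ with $k\geq1$, and write $x/k$ as the expectation of $\chi_D$ for a random cut $D$.
Among the cuts of positive probability, choose $D_0$ with $\chi_{D_0}$ nearest to $x/k$ in the $\ell_1$ norm.
Put $z_e=|x_e/k-\chi_{D_0}(e)|$.
The quantity $|x_e/k-\chi_D(e)|$ has mean $2z_e(1-z_e)$, so the choice of $D_0$ gives $\sum_ez_e\leq\sum_e2z_e(1-z_e)$.
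As there are twelve edges, this rearranges to
\begin{equation}\label{eq:nearest}
 \sum_e(4z_e-1)^2\leq12.
\end{equation}

It suffices to prove $x-\chi_{D_0}\in\Sat_{k-1}(V_8)$.
The lattice condition is automatic.
By Theorem~\ref{thm:BM}, we need $s(x,k)\geq s(\chi_{D_0},1)$ whenever $s$ is one of the linear forms $x_e$, $k-x_e$, or $s_{C,F}$ with $C$ induced.
These forms are nonnegative on the generators and $D_0$ has positive probability, so
\begin{equation}\label{eq:positive}
 s(\chi_{D_0},1)>0\quad\Longrightarrow\quad s(x,k)>0.
\end{equation}
This settles the forms $x_e$ and $k-x_e$, which are integral at $(x,k)$ and at most one on generators.

For $s=s_{C,F}$ both values are even, and $s(\chi_{D_0},1)\leq|C|-1\leq4$.
By \eqref{eq:positive}, the only possible failure is $s(x,k)=2$ and $s(\chi_{D_0},1)=4$.
In that event \eqref{eq:slack} gives $|C|=5$ and $F=C\setminus D_0$, whence
\[
 k+2=x^F(C)=\sum_{e\in C\cap D_0}x_e+\sum_{e\in C\setminus D_0}(k-x_e)=\sum_{e\in C}k(1-z_e).
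\]
The five summands are positive integers by \eqref{eq:positive}.
So $k\geq3$ and $z(C)=4-2/k\geq10/3$.
The Cauchy--Schwarz inequality now yields
\[
 \sum_{e\in C}(4z_e-1)^2\geq\frac{(4z(C)-5)^2}{5}\geq\frac{125}{9}>12,
\]
contrary to \eqref{eq:nearest}.
\end{proof}

\section{From colourings to cut decompositions}\label{sec:forward}
From now on $k\geq1$ is fixed.

\begin{lemma}\label{lem:triangulation}
If $\mathsf{Sey}_k$ holds, then plane triangulations are saturated at height $k$.
\end{lemma}
\begin{proof}
Given a plane triangulation $G$, form $G^+$ by placing in each face $abc$ a new vertex $w$ adjacent to $a$, $b$ and $c$.
Extend each edge vector $x$ of $G$ to a vector $x^+$ on $G^+$ by
\[
 x^+_{wa}=\tfrac12(x_{ab}+x_{ac}-x_{bc}),
\]
and symmetrically for $wb$ and $wc$.
This linear map takes cut vectors to cut vectors: it puts $w$ on the side containing the majority of $a,b,c$.
It therefore takes $\Sat_k(G)$ into $\Sat_k(G^+)$.

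Let $x\in\Sat_k(G)$, let $H$ be the dual of $G^+$, and put $J=E(G)$ and $m=(x^+)^J$.
Since $x^+\in\Sat_k(G^+)$, the vector $m$ is nonnegative and integral.
Each face of $G^+$ is a triangle $abw$ with exactly one edge in $J$, and the sum of $m$ around it is
\[
 (k-x_{ab})+x^+_{wa}+x^+_{wb}=k.
\]
So $H$ is loopless, $J$ is an odd factor, and Proposition~\ref{prop:dual} applies with $m^J=x^+$.
By part (b) the planar multigraph $R$ is a $k$-graph, and by $\mathsf{Sey}_k$ and part (a) we get $x^+\in\Dec_k(G^+)$.
Restriction to $G$ gives $x\in\Dec_k(G)$.
\end{proof}

The dual of $G^+$ is the triangle expansion of $G^*$ used in \cite[Section~3]{Lee}, a construction that goes back to Fisher \cite{Fisher}.
The next two statements are fixed-height forms of \cite[Theorems~3.2 and~2.3]{Ohsugi}, which build on work of Laurent \cite{Laurent}; both also appear in \cite[Section~4]{Lee}.
For the first we give the usual proof.
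For the second we take Ohsugi's real extension and round it.

\begin{lemma}[Pasting]\label{lem:clique}
Let $G=G_1\cup G_2$, where $K=G_1\cap G_2$ is a copy of $K_2$ or $K_3$.
Saturation of $G_1$ and $G_2$ at height $k$ implies that of $G$.
\end{lemma}
\begin{proof}
Let $x\in\Sat_k(G)$.
Its restriction to $G_i$ lies in $\Sat_k(G_i)$ and so is a sum of $k$ cut vectors.
The cut vectors of $K$, namely $0,1$ or $000,110,101,011$, are affinely independent.
Both sums restrict to $x|_K$, so they induce each cut of $K$ equally often.
Match their terms into pairs $\delta_{G_1}(S_1)$, $\delta_{G_2}(S_2)$ that agree on $K$, complementing $S_2$ if necessary so that $S_1\cap V(K)=S_2\cap V(K)$.
The $k$ cuts $\delta_G(S_1\cup S_2)$ decompose $x$.
\end{proof}

\begin{lemma}[Rounding]\label{lem:deletion}
If a $K_5$-minor-free graph $G$ is saturated at height $k$, then so is $G-e$ for every edge $e$.
\end{lemma}
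\begin{proof}
Let $x\in\Sat_k(G-e)$.
Since cuts of $G-e$ extend to cuts of $G$, some real value $t$ on $e$ extends $x$ to a point of $k\Cut(G)$.
Choose an integer $j$ with $0\leq j\leq t\leq j+1\leq k$.
By Lemma~\ref{lem:lattice}, $x\equiv\chi_{\delta_{G-e}(S)}\pmod2$ for some $S$.
Extend $x$ to $x'$ by giving $e$ whichever of the values $j$ and $j+1$ makes $x'\equiv\chi_{\delta_G(S)}\pmod2$.

Replacing $t$ by this value changes each slack by at most one, so $s_{C,F}(x',k)\geq-1$.
But $s_{C,F}(x',k)\equiv x'(C)\equiv0\pmod2$, so all slacks are nonnegative.
Theorem~\ref{thm:BM} and Lemma~\ref{lem:lattice} give $x'\in\Sat_k(G)=\Dec_k(G)$, and hence $x\in\Dec_k(G-e)$.
\end{proof}

\begin{proposition}\label{prop:forward}
If $\mathsf{Sey}_k$ holds, then all $K_5$-minor-free graphs are saturated at height $k$.
\end{proposition}
\begin{proof}
Isolated vertices do not affect cut vectors.
So by Lemma~\ref{lem:deletion} we need only consider edge-maximal $K_5$-minor-free graphs on at least four vertices.
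Wagner's theorem \cite{Wagner}, in the form of \cite[Theorem~7.3.4]{Diestel}, states that each such graph is built recursively from plane triangulations and copies of $V_8$ by pasting along copies of $K_2$ and $K_3$.
Lemmas~\ref{lem:triangulation} and~\ref{lem:wagner} cover the pieces, and Lemma~\ref{lem:clique} covers the pasting.
\end{proof}

\section{From cut decompositions to colourings}\label{sec:reverse}
\begin{proposition}\label{prop:reverse}
Saturation of all planar graphs at height $k$ implies $\mathsf{Sey}_k$.
\end{proposition}
\begin{proof}
The components of a $k$-graph are $k$-graphs, so let $R$ be a connected plane $k$-graph.
Its order is even, since $\delta_R(V(R))$ is empty.
Split its vertices into pairs and join each pair by a path; the symmetric difference of these paths is an odd factor $J$.
Apply Proposition~\ref{prop:dual} with $H=R$ and all $m_e=1$.
Part (b) gives $m^J\in\Sat_k(R^*)$.
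The underlying simple graph of $R^*$ is planar, so $m^J\in\Dec_k(R^*)$, and part (a) colours $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A planar graph has no $K_5$ minor, so (i) implies (ii).
Propositions~\ref{prop:reverse} and~\ref{prop:forward} lead from (ii) to (iii) and from (iii) back to (i).
\end{proof}

\section{Consequences}\label{sec:consequences}
In a recent preprint, Jiang, Ma and Shi prove $\mathsf{Sey}_k$ for all $k$, and they deduce the Sturmfels--Sullivant conjecture by quoting Theorem~\ref{thm:main} \cite[Theorem~1.1 and Corollary~1.2]{JMS}; see also \cite[Theorem~10.1]{Two}.
Nothing above uses these results or any established case of Seymour's conjecture.
With the present proof, the step from edge-colouring to normality no longer depends on a computer calculation.

\section*{Declaration}
The text and proofs were produced by an AI model, Claude.

\medskip
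\noindent Where an arXiv identifier is listed, statement numbers are those of the arXiv version.

\end{document}
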